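\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb}

\title{On the slope of threefolds fibred over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Open Problem}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $f:X\to B$ be a relatively minimal fibration of a complex
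projective 3-fold over a curve, with general fibre $F$, and let
$\chi_f=\chi(\OO_F)\chi(\OO_B)-\chi(\OO_X)$. When $X$ is Gorenstein,
we prove $K_{X/B}^3\leq 96\chi_f$ with no restriction on the singular
fibres. In particular $\chi_f\geq 0$, and we describe the case of
equality for $F$ of general type. For arbitrary terminal $X$, the
slope inequality holds with a correction term given by the basket.
\end{abstract}
\maketitle

\section{\bf Introduction}

We work over $\bC$. By a {\it relatively minimal fibration} we mean a
surjective morphism $f:X\to B$ with connected fibres, from a
projective 3-fold with $\bQ$-factorial terminal singularities to a
smooth curve of genus $b$, such that $K_X$ is $f$-nef. Let $F$ be a
general fibre. The basic invariants of $f$ are $K_{X/B}^3\geq 0$ and
\begin{align*}
\chi_f&:=\chi(\OO_F)\chi(\OO_B)-\chi(\OO_X)\\
&\ =\deg f_*\omega_{X/B}-\deg R^1f_*\omega_{X/B}.
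\end{align*}
The ratio $K_{X/B}^3/\chi_f$ is the {\it slope} of $f$.

The model for their study is the following classical result.

\begin{THM}[{\cite{Be}, \cite[Chapter III]{BHPV}}]
Let $g:S\to B$ be a relatively minimal fibration of a smooth surface
by curves of genus at least $2$, and put
$\chi_g=\deg g_*\omega_{S/B}$. Then
\begin{itemize}
\item[(1)] $0\leq K_{S/B}^2\leq 12\chi_g$;
\item[(2)] $\chi_g=0$ if and only if $g$ is a fibre bundle.
\end{itemize}
\end{THM}

For 3-folds with $F$ of general type, lower bounds for the slope were
found by Ohno \cite{Oh} and Barja \cite{Ba}, and the sharp one,
$K_{X/B}^3\geq\frac43\chi_f$, is due to Hu and Zhang \cite{HZ}. Much
less is known in the other direction. Since $\chi_f$ is a difference
of two non-negative numbers, even its sign is in question; Barja
\cite{Ba} proved $\chi_f\geq 0$ under additional hypotheses. For $X$
minimal and Gorenstein, Miyaoka's inequality \cite{Mi} reads
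$$K_{X/B}^3\leq 72\chi_f+6(b-1)c_2(F),$$
and for $b\geq 2$ no base change removes the last term. To our
knowledge, it has remained open whether $\chi_f\geq 0$, and whether
the slope has an absolute upper bound, even when $X$ is smooth.

We answer both questions for all Gorenstein $X$.

\begin{thm}\label{gor}
Let $f:X\to B$ be a relatively minimal fibration with $X$ Gorenstein.
Then
\begin{itemize}
\item[(1)] $0\leq K_{X/B}^3\leq 96\chi_f$. In particular,
$\chi(\omega_X)\geq (b-1)\chi(\OO_F)$.
\end{itemize}
Suppose moreover that $F$ is of general type, and let $Y\to B$ be the
relative canonical model. Then
\begin{itemize}
\item[(2)] $K_{X/B}^3+2s\leq 96\chi_f$, where $s$ is the number of
non-normal fibres of $Y\to B$;
\item[(3)] $\chi_f=0$ if and only if $Y\to B$ is an \'etale locally
trivial bundle.
\end{itemize}
\end{thm}

For any terminal $X$, put $R(X):=\sum_i(r_i-\frac1{r_i})$, where the
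$r_i$ are the indices of the points in Reid's basket of $X$. Thus
$R(X)=0$ when $X$ is Gorenstein.

\begin{thm}\label{term}
Let $f:X\to B$ be any relatively minimal fibration. Then
\begin{itemize}
\item[(1)] $K_{X/B}^3\leq 96\chi_f+4R(X)$;
\item[(2)] $\chi_f\geq-\frac12K_{X/B}^3$ if $F$ is of general type.
\end{itemize}
\end{thm}

The term $R(X)$ cannot be omitted, and $\chi_f$ does take negative
values (Examples \ref{god} and \ref{neg}). We have not determined the
best constants. The next example shows that $96$ cannot be replaced
by a number less than $72$.

\begin{exmp}\label{72}
Let $g:S\to B$ be a Kodaira fibration, so that
$K_{S/B}^2=12\chi_g>0$, and let $D$ be a curve of genus $h\geq 2$.
For $X=S\times D\to B$ one has $K_{X/B}^3=6(h-1)K_{S/B}^2$ and
$\chi_f=(h-1)\chi_g$. The slope is $72$.
\end{exmp}

To prove Theorem \ref{term} (1), we identify $24\chi_f+R(X)$ with a
relative Chern number and estimate it on a general surface in $X$, as
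Miyaoka \cite{Mi} does in the absolute case. There we use the
principle, exploited by Moriwaki \cite{Mo} for families of curves,
that Bogomolov's inequality only needs semistability along one fibre.
The singular fibres then contribute with the right sign. The proof of
Theorem \ref{gor} (3) uses the invariant-theoretic method of
Cornalba--Harris \cite{CH} and Bost \cite{Bos}.

\section{\bf Technical preparation}

In the rest of the paper $f:X\to B$ is a relatively minimal
fibration. We write $K:=K_{X/B}$ and $\beta:=2b-2$, so that
$K_X\equiv K+\beta F$. The singular locus of $X$ is finite, and we
denote its complement by $X^\circ$. The general fibre $F$ is a smooth
minimal surface with $\kappa(F)\geq 0$.

\begin{setup}\label{set}{\bf Set up for $K$.}
As $K_F$ is semiample, $K$ is $f$-semiample by
\cite[Theorem 6-1-11]{KMM}. So there is a contraction
$\varphi:X\to Y$ over $B$, with $Y$ normal of dimension
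$\kappa(F)+1$, and a $\bQ$-divisor $A$ on $Y$, ample over $B$, with
$K\sim_{\bQ}\varphi^*A$. If $F$ is of general type, $Y$ is the
relative canonical model.

The vector bundles $f_*\OO_X(mK)$, $m>0$, are nef by Viehweg
\cite{Vi}. Hence $K$ and $A$ are nef (cf.\ \cite{Oh}). Adding a large
multiple of a fibre to $A$ gives an ample divisor. Since $A$ is nef,
so does adding any positive multiple. Therefore, for each rational
$\varepsilon>0$, the divisor
$$H_\varepsilon:=K+\varepsilon F$$
is the pull-back of an ample $\bQ$-divisor on $Y$. For $m$ large and
divisible, $|mH_\varepsilon|$ is base point free. Its general member
$T$ is then smooth and contained in $X^\circ$.
\end{setup}

\begin{setup}{\bf The relative second Chern class.}
For a $\bQ$-divisor $D$ on $X$, one sets
$D\cdot c_2(X):=\pi^*D\cdot c_2(\widetilde X)$, where
$\pi:\widetilde X\to X$ is a resolution which is an isomorphism over
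$X^\circ$. So $T\cdot c_2(X)=c_2(\Omega^1_X|_T)$ for every smooth
projective surface $T\subset X^\circ$. Reid's formula
\cite[(10.3)]{YPG} states that
\begin{equation}\label{reid}
K_X\cdot c_2(X)=R(X)-24\chi(\OO_X).
\end{equation}
We define
$$c_2(X/B):=c_2(X)-\beta F\cdot K.$$
\end{setup}

\begin{lem}\label{noether}
One has $K\cdot c_2(X/B)=24\chi_f+R(X)$.
\end{lem}
\begin{proof}
The normal bundle of $F$ is trivial, so $F\cdot c_2(X)=c_2(F)$. By
\eqref{reid} and Noether's formula on $F$,
\begin{align*}
K\cdot c_2(X/B)&=K_X\cdot c_2(X)-\beta\,(c_2(F)+K_F^2)\\
&=R(X)-24\chi(\OO_X)+24(1-b)\chi(\OO_F).\qedhere
\end{align*}
\end{proof}

\begin{setup}\label{sigma}{\bf The singular fibres.}
Write $X_t$ for the fibre over $t\in B$, and put
$$Z:=\sum_{t\in B}\big(X_t-(X_t)_{\rm red}\big).$$
Let $\Gamma$ be the sum of all the irreducible curves along which
some $(X_t)_{\rm red}$ is singular.

Near a point of $X^\circ$, a local parameter of $B$ pulls back to
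$u\prod g_i^{m_i}$, where $u$ is a unit and the $g_i$ are distinct
primes. Its differential, divided by $\prod g_i^{m_i-1}$, is
$$u\sum_i m_i\Big(\prod_{j\neq i}g_j\Big)dg_i+
\Big(\prod_j g_j\Big)du.$$
This form vanishes at a point of $\{\prod g_j=0\}$ exactly when that
hypersurface is singular there. Hence we have an exact sequence
\begin{equation}\label{seq}
0\longrightarrow f^*\omega_B(Z)|_{X^\circ}
\overset{\sigma}\longrightarrow\Omega^1_{X^\circ}
\longrightarrow\cQ\longrightarrow 0,
\end{equation}
in which the zero set of $\sigma$ is the union of
$\Gamma\cap X^\circ$ and a finite set. The sheaf $\cQ$ is torsion
free of rank $2$, with $c_1(\cQ)=K-Z$ and $\cQ|_F=\Omega^1_F$.
\end{setup}

We shall apply three known theorems on slope semistability.

\begin{thm}\label{known}\
\begin{itemize}
\item[(i)] {\rm (Bogomolov \cite{Bog})} Let $E$ be a rank $2$ bundle
on a smooth projective surface with $c_1(E)^2>4c_2(E)$. Then $E$ has
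a saturated invertible subsheaf $L$ such that $2L-c_1(E)$ has
positive square and positive degree on ample divisors.

\item[(ii)] {\rm (Enoki \cite{En})} If $F$ is a smooth minimal
surface of general type, then $\Omega^1_F$ is semistable with respect
to $K_F$.

\item[(iii)] {\rm (Flenner \cite{Fl})} Let $H$ be a very ample
divisor on a normal projective surface. An $H$-semistable torsion
free sheaf has semistable restriction to a general member of $|mH|$
for all large $m$.
\end{itemize}
\end{thm}

The following lemma is the rank $2$ case of the relative Bogomolov
inequality \cite{Mo}. We include its short proof.

\begin{lem}\label{relbog}
Let $T\to B$ be a fibration of a smooth projective surface, and let
$E$ be a rank $2$ bundle on $T$. If $E|_C$ is semistable for one
smooth fibre $C$, then $4c_2(E)\geq c_1(E)^2$.
\end{lem}
\begin{proof}
Otherwise take $L$ as in Theorem \ref{known} (i). The class of $C$ is
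nef and non-zero, so $(2L-c_1(E))\cdot C>0$ by the Hodge index
theorem. The map $L\to E$ vanishes only at finitely many points.
Hence $L|_C$ destabilizes $E|_C$, a contradiction.
\end{proof}

\section{\bf The upper bound of the slope}

In this section we prove Theorem \ref{term} (1) and Theorem
\ref{gor} (1), (2). The essential case is the following.

\begin{prop}\label{main}
Assume that $F$ is of general type. Then
$$96\chi_f+4R(X)\geq K^3+2K^2\cdot Z+4K\cdot\Gamma.$$
\end{prop}
\begin{proof}
Fix a general fibre $F$ and a rational number $\varepsilon>0$.
\medskip

{\bf Step 1}. Choice of a surface.

The fibre $\overline F:=\varphi(F)$ of $Y\to B$ is the canonical
model of $F$. By Theorem \ref{known} (ii), the reflexive cotangent
sheaf of $\overline F$ is semistable with respect to the ample
divisor $K_{\overline F}$. A general member of $|mK_{\overline F}|$,
$m\gg0$, misses the singular points. So Theorem \ref{known} (iii)
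shows that $\Omega^1_F|_C$ is semistable for a general $C\in|mK_F|$.

Take $m$ large and divisible. By Serre vanishing on $Y$, the
restriction map $H^0(X,mH_\varepsilon)\to H^0(F,mK_F)$ is surjective.
Since $H_\varepsilon$ is big, Bertini's theorem now shows that a
general $T\in|mH_\varepsilon|$ has the following properties:
\begin{itemize}
\item[(a)] $T$ is a smooth irreducible surface in $X^\circ$;
\item[(b)] the fibre $C=T\cap F$ of $T\to B$ is smooth and connected,
and $\Omega^1_F|_C$ is semistable;
\item[(c)] $\sigma$ has only finitely many zeros on $T$, and
$T\cap\Gamma$ consists of $T\cdot\Gamma$ distinct points.
\end{itemize}
\medskip

{\bf Step 2}. The estimate on $T$.

Put $k:=K|_T$ and $z:=Z|_T$. The class $k$ is nef, while $z$ is
effective and supported in fibres of $T\to B$. Using Zariski's lemma
for the last inequality, we get
\begin{equation}\label{signs}
z\cdot C=0,\qquad k\cdot z\geq 0,\qquad z^2\leq 0.
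\end{equation}
By (c), the sequence \eqref{seq} stays exact on $T$ and $Q:=\cQ|_T$
is torsion free. Its first Chern class is $k-z$, and
$$T\cdot c_2(X)=c_2(Q)+(\beta C+z)\cdot(k-z).$$
Subtracting $\beta\,C\cdot k$ gives
\begin{equation}\label{c2}
T\cdot c_2(X/B)=c_2(Q)+z\cdot(k-z).
\end{equation}

Let $E$ be the double dual of $Q$. It is locally free, and
$E|_C=\Omega^1_F|_C$. So $4c_2(E)\geq(k-z)^2$ by (b) and Lemma
\ref{relbog}. At each point of $T\cap\Gamma$ the fibre of $Q$ has
dimension $3$, and thus $Q\neq E$ there. Hence
$$c_2(Q)=c_2(E)+\operatorname{length}(E/Q)\geq
\tfrac14(k-z)^2+T\cdot\Gamma.$$
Together with \eqref{signs} and \eqref{c2}, this yields
\begin{align*}
4T\cdot c_2(X/B)&\geq k^2+2k\cdot z-3z^2+4T\cdot\Gamma\\
&\geq k^2+2k\cdot z+4T\cdot\Gamma.
\end{align*}

{\bf Step 3}. Passage to the limit.

Dividing by $m$, we obtain
$$4H_\varepsilon\cdot c_2(X/B)\geq H_\varepsilon\cdot K^2+
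2H_\varepsilon\cdot K\cdot Z+4H_\varepsilon\cdot\Gamma.$$
Let $\varepsilon$ tend to $0$ and apply Lemma \ref{noether}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{term} (1)]
We distinguish two cases.
\medskip

{\bf Case 1}. $\kappa(F)=2$.

As $K$ is nef, $K^2\cdot Z\geq 0$ and $K\cdot\Gamma\geq 0$. So
Proposition \ref{main} gives the inequality.
\medskip

{\bf Case 2}. $\kappa(F)\leq 1$.

Here $\dim Y\leq 2$, so $K^3=0$ and $H_\varepsilon\cdot F\cdot K=0$.
Take $T$ as in \ref{set}. Both $T|_T$ and $K_X|_T$ are
$\bQ$-linearly equivalent to pull-backs from $\varphi(T)$, which has
dimension at most $1$. Thus $K_T\cdot T|_T=0$, and the conormal
sequence gives
$$T\cdot c_2(X/B)=T\cdot c_2(X)=c_2(T).$$
If $\kappa(F)=1$, then $T$ is an elliptic surface. If $\kappa(F)=0$,
then $T$ is a disjoint union of general fibres of $f$. In both
situations $c_2(T)\geq 0$. Dividing by $m$ and letting $\varepsilon$
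tend to $0$, we find $K\cdot c_2(X/B)\geq 0$. Lemma \ref{noether}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor} (1), (2)]
Since $R(X)=0$ and $\chi(\omega_X)=-\chi(\OO_X)$, statement (1) is a
special case of Theorem \ref{term} (1).

For (2), it is enough by Proposition \ref{main} to show that each
non-normal fibre $Y_t$ contributes at least $2$ to
$2K^2\cdot Z+4K\cdot\Gamma$. Note that $K$ is Cartier and is the
pull-back of the relatively ample divisor $K_{Y/B}$.

If $Y_t$ has a multiple component, its strict transform $D$ occurs in
$Z$ and satisfies $K^2\cdot D\geq 1$.

Suppose it has none. The variety $Y$ has canonical singularities, so
$Y_t$ is Cohen--Macaulay. By Serre's criterion, $Y_t$ is reduced and
singular along an irreducible curve $\Lambda$. Let $y\in\Lambda$ be a
general point. We claim that $(X_t)_{\rm red}$ is singular at some
point over $y$. This is clear if $\varphi$ is an isomorphism near
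$y$. Otherwise $\varphi^{-1}(y)$ is a connected curve, contained in
the union of the exceptional divisors which map onto $\Lambda$. It
also meets the strict transform of a component of $Y_t$. So two
components of $X_t$ meet over $y$, which proves the claim. Thus a
component $\Gamma_0$ of $\Gamma$ maps onto $\Lambda$, and
$K\cdot\Gamma_0\geq 1$.
\end{proof}

\section{\bf Gorenstein fibrations with $\chi_f=0$}

Throughout this section $X$ is Gorenstein and $F$ is of general type.
We put $E_m:=f_*\OO_X(mK)$.

\begin{lem}\label{deg}
For all $m\geq 2$,
$$\deg E_m=\frac{m(m-1)(2m-1)}{12}K^3+(2m-1)\chi_f.$$
\end{lem}
\begin{proof}
Lemma \ref{noether} gives $K\cdot c_2(X)=24\chi_f+\beta K_F^2$. So
the Riemann--Roch formula for the Cartier divisor $mK$ becomes
\begin{align*}
\chi(\OO_X(mK))={}&\frac{m(m-1)(2m-1)}{12}K^3+2m\chi_f\\
&-\frac{m(m-1)}4\beta K_F^2+\chi(\OO_X).
\end{align*}
On the other hand, $R^if_*\OO_X(mK)=0$ for $i>0$ by the relative
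Kawamata--Viehweg vanishing theorem. Hence
$$\chi(\OO_X(mK))=\deg E_m-\frac\beta2
\Big(\frac{m(m-1)}2K_F^2+\chi(\OO_F)\Big).$$
Compare the two, using $\chi(\OO_X)=-\chi_f-\frac\beta2\chi(\OO_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor} (3)]
Suppose that $Y\to B$ is \'etale locally trivial. Its fibre has a
finite automorphism group, so $Y$ becomes a product after a finite
\'etale base change. All the singularities involved are rational.
Therefore $\chi(\OO_X)=\chi(\OO_Y)=\chi(\OO_F)\chi(\OO_B)$.

Conversely, suppose $\chi_f=0$. Then $K^3=0$ by Theorem \ref{gor}
(1), and so $\deg E_m=0$ for all $m\geq 2$ by Lemma \ref{deg}. Fix a
general fibre $\overline F$ of $Y\to B$. Gieseker's theorem \cite{Gi}
says that, for $m$ large, the $m$-canonical image of $\overline F$
has a stable $l$-th Hilbert point for arbitrarily large $l$. We
choose such $m$ and $l$ so large that
\begin{itemize}
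\item[(i)] $Y$ embeds in $\bP(E_m)$ over $B$;
\item[(ii)] $\Sym^lE_m\to E_{lm}$ is surjective;
\item[(iii)] for every $t\in B$, the fibre of this surjection is the
$l$-th Hilbert point $h_t$ of $Y_t$, and $h_t$ determines $Y_t$.
\end{itemize}
Let $n$ and $N$ be the ranks of $E_m$ and $E_{lm}$. After a choice of
basis in the fibre of $E_m$, the point $h_t$ lies in the Grassmannian
of $N$-dimensional quotients of $\Sym^l\bC^n$.

Let $P$ be a non-zero $SL_n$-invariant form of degree $d$ in the
Pl\"ucker coordinates. Its values at the points $h_t$ define a
section of
$$(\det E_{lm})^{\otimes d}\otimes(\det E_m)^{\otimes(-dlN/n)}.$$
This line bundle has degree $0$. So the section vanishes either
everywhere or nowhere, and any two such sections with the same $d$
are linearly dependent. Since one of the $h_t$ is stable, all of them
are therefore semistable, with the same image in the GIT quotient.
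The fibre of the quotient map through a stable point is a single
orbit. Thus all the $h_t$ lie in one orbit $SL_n/G$, with $G$ finite.
As $B$ is reduced and $SL_n\to SL_n/G$ is \'etale, $Y\to B$ is
\'etale locally trivial.
\end{proof}

\begin{cor}
Let $X$ be a Gorenstein minimal 3-fold of general type whose Albanese
image is a curve. Then $q(X)\leq\chi(\omega_X)+1$.
\end{cor}
\begin{proof}
The Albanese map is a fibration onto a smooth curve of genus $q(X)$.
Its general fibre is of general type, so $\chi(\OO_F)\geq 1$. Now
apply Theorem \ref{gor} (1).
\end{proof}

Equality is attained by the product of a curve of genus at least $2$
and a minimal surface of general type with $p_g=0$.

\section{\bf Non-Gorenstein fibrations}

We now drop the Gorenstein assumption and estimate the negative term
of $\chi_f$. Assume that $F$ is of general type, and put
$\cH:=R^1f_*\omega_{X/B}$.

\begin{setup}\label{hodge}{\bf The bundle $\cH$.}
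By Koll\'ar \cite[Theorem 2.6]{Ko}, $R^if_*\omega_{X/B}$ is the upper
canonical extension of the Hodge bundle with fibre $H^{2,i}(F)$. That
is, it is taken inside the extension of the flat bundle whose
residues have eigenvalues in $(-1,0]$. By the hard Lefschetz theorem,
we may therefore regard $\cH$ as the upper canonical extension of the
bundle with fibre $H^0(F,\Omega^1_F)$. Its rank is $q(F)$.
\end{setup}

\begin{lem}\label{pole}
The evaluation of $1$-forms on the smooth fibres extends to a
morphism $f^*\cH\to\cQ^{\vee\vee}(Z)$ on $X^\circ$.
\end{lem}
\begin{proof}
The target is reflexive, so we may work near a general point of a
component $D$ of a singular fibre. Let $m$ be the multiplicity of
$D$. Choose analytic coordinates $x,y,z$ in which $f$ is $t=x^m$.
Then $dy,dz$ is a basis of $\cQ$, and a local section $\alpha$ of
$\cH$ evaluates to $a_1dy+a_2dz$ for $x\neq 0$.

Take a base change $t=\tau^n$, with $m\mid n$, over which there is a
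semistable model $X'$. By \ref{hodge}, the pull-back of $t\alpha$ is
a section of the canonical extension which vanishes at $\tau=0$. By
Steenbrink \cite{St}, it is $\tau$ times a relative logarithmic
$1$-form on $X'$.

Consider the cover $U$ of our chart given by $x=\tau^{n/m}$. It has
coordinates $\tau,y,z$, and is smooth over the $\tau$-disc. The
meromorphic map $U\dashrightarrow X'$ is defined in codimension $1$,
so relative logarithmic forms on $X'$ pull back to holomorphic
relative forms on $U$. Hence $ta_1$ and $ta_2$ are holomorphic and
vanish along $D$. In other words, $a_1$ and $a_2$ have poles of order
at most $m-1$.
\end{proof}

\begin{lem}\label{quot}
Every torsion free quotient $\cM$ of $\cQ^{\vee\vee}$ satisfies
$c_1(\cM)\cdot K^2\geq 0$.
\end{lem}
\begin{proof}
On a resolution $\pi:\widetilde X\to X$, consider the movable class
$(\pi^*K)^2$ and the foliation defined by $f\circ\pi$. If the lemma
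fails, the maximal destabilizing subsheaf of this foliation has
positive slope, and hence is itself a foliation. By Campana--P\u aun
\cite[Theorem 1.1]{CP}, a foliation with positive minimal slope for a
movable class has algebraic leaves with rationally connected
closures. Then $F$ is uniruled, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{term} (2)]
As $f_*\omega_{X/B}$ is nef, it suffices to show
$\deg\cH\leq\frac12K^3$. We may assume $q(F)>0$. Let
$\cH_1\subset\cH$ be the maximal destabilizing subbundle, of slope
$\mu$. Let $\cI\neq 0$ be the image of $f^*\cH_1$ under the morphism
of Lemma \ref{pole}.

The pull-back of $\cH_1$ to a general complete intersection curve of
any ample class on $X$ is semistable. Letting that class tend to $K$,
we get
$$c_1(\cI)\cdot K^2\geq(\operatorname{rank}\cI)\,\mu K_F^2.$$
If $\cI$ has rank $2$, then
$$c_1(\cI)\cdot K^2\leq(K+Z)\cdot K^2\leq 2K^3,$$
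because $(K-Z)\cdot K^2\geq 0$ by Lemma \ref{quot}. If $\cI$ has rank
$1$, let $\cM$ be the quotient of $\cQ^{\vee\vee}$ by the saturation
of $\cI(-Z)$. The same lemma gives
$$c_1(\cI)\cdot K^2\leq(K-c_1(\cM))\cdot K^2\leq K^3.$$
In both cases $\mu K_F^2\leq K^3$, and so
$$\deg\cH\leq\frac{q(F)}{K_F^2}\,K^3.$$
Finally, $q(F)\leq p_g(F)$ since $\chi(\OO_F)\geq 1$, and
$K_F^2\geq 2p_g(F)$ by Debarre's inequality \cite{De} for irregular
minimal surfaces of general type.
\end{proof}

Theorems \ref{gor} and \ref{term} are now proved. Two examples show
that Theorem \ref{gor} fails without the Gorenstein hypothesis.

\begin{exmp}\label{god}
Let $\bZ/5$ act on $\bP^3$ with weights $(1,2,3,4)$. Let
$W\subset\bP^3\times\bP^1$ be the total space of a general pencil of
invariant quintics. Then $X:=W/(\bZ/5)\to\bP^1$ is a family of
Godeaux surfaces, and $X$ has four singular points, all of type
$\frac15(1,2,3)$. Since $p_g(F)=q(F)=0$, we have $\chi_f=0$. Since
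$\omega_{W/\bP^1}=\OO_W(1,1)$, we have $K^3=\frac{16}5>0$.
\end{exmp}

\begin{exmp}\label{neg}
Fix $a\neq 0,1$, and let $E_t$ be the elliptic curve
$$v^2=u(u-1)(u-a)(u-t).$$
Let $G=(\bZ/2)^2$. Define $G$-covers $D_t\to E_t$ and $C\to\bP^1$ by
\begin{align*}
D_t:&\quad w_1^2=u(u-1)(u-a),\quad w_2^2=u-a;\\
C:&\quad z_1^2=p_4(x),\quad z_2^2=p_2(x),
\end{align*}
where $\deg p_i=i$ and $p_2p_4$ has simple roots. The only
non-trivial element of $G$ with fixed points on $D_t$ is $(-1,-1)$,
and it acts freely on $C$. So $F_t:=(C\times D_t)/G$ is a smooth
surface of general type.

A comparison of characters shows that $H^{2,0}(F_t)$ is spanned by
$\frac{dx}{z_1}\wedge\frac{du}{w_1}$, whose periods do not depend on
$t$, while $H^{1,0}(F_t)=H^{1,0}(E_t)$. Pass to a cover $B$ of the
$t$-line on which all local monodromies are unipotent, and take a
relatively minimal model $f:X\to B$. By \ref{hodge},
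$\deg f_*\omega_{X/B}=0$, and $\deg\cH>0$ because $E_t$ is not
isotrivial. Thus $\chi_f<0$.
\end{exmp}

Theorem \ref{gor} and Example \ref{72} leave one question.

\begin{op}
The supremum of the slopes of relatively minimal Gorenstein
fibrations lies between $72$ and $96$. What is its value?
\end{op}

\end{document}
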